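\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\boldsymbol{\omega}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\begin{center}
{\Large\bf Deeply Virtual Compton Scattering:\\[2pt]
Nonforward Distributions at Physical Skewness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The double distribution representation of nonforward matrix elements was derived from Feynman diagrams, and is now regarded as equivalent to polynomiality. That equivalence uses unphysical values of the skewness. We solve the support and polynomiality conditions in the physical region, without perturbation theory. The general solution is a unique distribution in a three-dimensional ball, with an explicit isometric inversion formula. For the leading-order Compton amplitude it gives an exact dispersion relation within the physical region, and a sharp threshold in the photon virtualities. Below the threshold the usual dispersion relation holds. Above it, and in particular for a real final photon, the real and imaginary parts are arbitrary and independent. We also construct a nucleon distribution that obeys all positivity bounds but has no double distribution.
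\end{abstract}

\section*{Proton spin and physical skewness}

The quark share of the proton spin is a moment of two generalized parton distributions (GPDs),
\begin{equation}
J_q=\frac12\lim_{t\to0}\int_{-1}^1dx\,x\,[H^q(x,\xi,t)+E^q(x,\xi,t)] ,
\label{ji}
\end{equation}
and Ji proposed deeply virtual Compton scattering (DVCS) as the way to reach them \cite{ji1}. The standard description of such functions is the double distribution (DD) \cite{mul,rad1,rad2}. In symmetric variables, and up to a $D$-term \cite{pw}, it reads
\begin{equation}
H(x,\xi,t)=\int_{|\beta|+|\alpha|\le1}d\beta\,d\alpha\,F(\beta,\alpha,t)\,\delta(x-\beta-\xi\alpha).
\label{dd}
\end{equation}
Radyushkin \cite{rad1} obtained the parton densities, the nonforward distributions and the Compton amplitude from this one function. Its existence and support were established diagram by diagram \cite{rad2}.

Two properties of GPDs need no diagrams. The spectral condition restricts the support to $|x|\le1$ \cite{dg}, and Lorentz covariance makes the $x$-moments polynomials in $\xi$ \cite{ji2}. Teryaev recognized (\ref{dd}) as a Radon transform \cite{ter}. Chouika et al.\ then argued from the Ludwig--Helgason range theorem \cite{hel} that polynomiality is exactly equivalent to the existence of a DD \cite{cmmr}, and current reconstruction methods rest on this \cite{dall,cmm}. Polynomiality is also taken to be the origin of the DVCS dispersion relation \cite{at,di}.

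These arguments use the GPD where no matrix element defines it. For a target of mass $M$ and $t<0$, the physical region is
\begin{equation}
|\xi|\le\xi_0\equiv\sqrt{-t/(4M^2-t)}<1 .
\end{equation}
The range theorem in the plane needs all real $\xi$, and the dispersion integral needs all $|\xi|\le1$. Goldstein and Liuti stressed the second gap and found it sizable in models \cite{gl}. We determine what follows from the physical region alone.

\begin{itemize}
\item[(A)] Support and polynomiality hold if and only if the GPD comes from a distribution in the three-dimensional unit ball. This distribution is unique and is stably recovered from physical $\xi$.
\item[(B)] Let $\vartheta=(q^2-q'^2)/(q^2+q'^2)>0$ be the asymmetry of the photon virtualities. For $\vartheta\le\xi_0$, support and polynomiality imply the usual leading-order dispersion relation. For $\vartheta>\xi_0$, which includes DVCS ($\vartheta=1$), they imply no relation between the real and imaginary parts.
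\item[(C)] Adding positivity restores neither the DD nor the dispersion relation.
\end{itemize}

The proof of (A) follows that of the classical range theorem. What is new is the observation that in three dimensions the physical region supplies exactly the complete set of directions. A ball also occurs in the Jost--Lehmann representation of the forward amplitude \cite{jl} and in the covariant parton model \cite{zav}. We assume neither.

\section*{Parton picture: ball distributions}

Fix $t<0$ and the factorization scale. In the Breit frame $P=(p+p')/2=(P_0,\mathbf 0)$ with $P_0^2=M^2-t/4$. Take the third axis along $\mathbf p'-\mathbf p$. The light-like separation of the fields is $z\propto(1,\bn)$ with $|\bn|=1$, and
\begin{equation}
\xi=\frac{(p-p')\cdot z}{(p+p')\cdot z}=\xi_0n_3=\ba\cdot\bn,\qquad \ba\equiv(0,0,\xi_0).
\end{equation}
As $\bn$ runs over the sphere, $\xi$ runs over precisely the physical region.

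We call a real GPD $\cH(x,\xi)$, $|\xi|\le\xi_0$, \emph{admissible of class} $s\in\{-1,0,1,2\}$ if:
\begin{itemize}
\item[(i)] it is a distribution in $x$ supported in $[-1,1]$, and $|\int\cH\varphi\,dx|\le C\|\varphi\|_{C^N}$ with $C,N$ independent of $\xi$;
\item[(ii)] it is even in $\xi$ and has parity $(-1)^s$ in $x$;
\item[(iii)] $\int x^j\cH\,dx$ is a polynomial in $\xi$ of degree at most $j+s$ for every $j\ge0$.
\end{itemize}
Condition (i) allows $D$-terms and Regge singularities. By the moment formulas collected in \cite{di}, the classes cover all chiral-even twist-two nucleon GPDs. The $C$-even quark combinations $H(x)-H(-x)$ and $E(x)-E(-x)$ have $s=1$, and their sum has $s=-1$. The $C$-odd vector and $C$-even axial ones have $s=0$, and the $C$-odd axial ones have $s=-1$. Vector and axial gluon GPDs have $s=2$ and $s=1$.

Put $G=(-\partial_x)^s\cH$, which for $s=-1$ means $G=\int_x^\infty\cH\,dx'$. Result (A) is the following statement.

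\medskip\noindent
\emph{$\cH$ is admissible of class $s$ if and only if
\begin{equation}
G(x,\xi_0n_3)=\int d^3u\,\psi(\bu)\,\delta(x-\bu\cdot\bn),
\label{ball}
\end{equation}
where $\psi$ is a real, even, axially symmetric distribution supported in $|\bu|\le1$, with $\int\psi=0$ if $s=1,2$. The distribution $\psi$ is unique.}
\medskip

Integration by parts shows that $G$ is of class 0, with $\int G\,dx=0$ if $s=1,2$. Conversely, such a $G$ gives a compactly supported $\cH$ of class $s$. So it suffices to treat $s=0$.

If (\ref{ball}) holds, then (i) and (ii) are immediate. The $j$th moment $\int\psi\,(\bu\cdot\bn)^j$ is an axially symmetric polynomial of degree $j$ in $\bn$. On the sphere it is therefore a polynomial in $n_3$ of degree at most $j$, which is (iii).

For the converse we need a support lemma, essentially due to Strichartz \cite{str}. \emph{Let $f(v,y)$, $v\in\mathbb R$, $y\in\mathbb R^m$, be a compactly supported distribution. Suppose $\langle f,\varphi(v+\eta\cdot y)\rangle=0$ for all small $\eta$ and all smooth $\varphi$ supported in $(c,\infty)$. Then $f=0$ for $v>c$.} Indeed, differentiation at $\eta=0$ gives $\langle f,y^\gamma\varphi^{(|\gamma|)}(v)\rangle=0$ for every multi-index $\gamma$. Every test function supported in $(c,\infty)$ is such a derivative, and polynomials in $y$ are dense.

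Now let $G$ be admissible. Its odd moments vanish. For even $j$ the moment is $\sum_{i\le j/2}c_{ji}n_3^{2i}$, which is the value on the sphere of the homogeneous polynomial
\[
p_j(\bk)=\sum_{i\le j/2}c_{ji}\,k_3^{2i}\,(\bk^2)^{j/2-i}.
\]
By (i), $|p_j(\bn)|\le C_1^{j+1}$ for some $C_1$. Polarization bounds the associated symmetric $j$-linear form by $j^j/j!\le e^j$ times this number. Hence, for complex $\bk$,
\[
|p_j(\bk)|\le C_1^{j+1}e^j\,(|\re\bk|+|\im\bk|)^j .
\]
The function $\hat\psi(\bk)=\sum_j(-i)^jp_j(\bk)/j!$ is thus entire and of exponential type. For real $\nu$,
\begin{equation}
\hat\psi(\nu\bn)=\int dx\,e^{-i\nu x}G(x,\xi_0n_3),
\label{slice}
\end{equation}
so by (i) it grows at most polynomially on $\mathbb R^3$. By the Paley--Wiener--Schwartz theorem it is the Fourier transform of a compactly supported distribution $\psi$. Equation (\ref{slice}) is equivalent to (\ref{ball}), and it gives uniqueness and the symmetries. Finally, apply the lemma with $v=\bu\cdot\bn$, $y$ the components normal to $\bn$, and any $c>1$. It shows that $\psi$ vanishes for $\bu\cdot\bn>1$, for every $\bn$. This proves (A).

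Fourier inversion of (\ref{slice}) in polar coordinates, and Plancherel's theorem, give
\begin{align}
\psi(\bu)&=-\frac1{8\pi^2}\int d^2n\;(\partial_x^2G)(\bu\cdot\bn,\ \xi_0n_3),
\label{inv}\\
\int d^3u\,|\psi|^2&=\frac1{4\pi\xi_0}\int_{-\xi_0}^{\xi_0}d\xi\int dx\,|\partial_xG|^2 .
\label{iso}
\end{align}
The first formula holds in the sense of distributions, and the second whenever either side is finite. Both use only physical $\xi$.

Neither formula requires (iii). They apply to any model $G$ that obeys (i) and (ii) and has finite norm (\ref{iso}). Such a model satisfies polynomiality exactly when (\ref{inv}) vanishes for $|\bu|>1$. If it does not, \emph{the nearest admissible GPD in this norm is obtained by setting $\psi$ to zero outside the ball.}

The parton picture is geometric. Planes $\bu\cdot\bn=x$ that miss the segment $[-\ba,\ba]$ have $|x|>|\xi|$, where the GPD resembles a parton density. Planes that cut it have $|x|<|\xi|$, where it resembles a distribution amplitude. Planes through $\ba$ give the value at $x=\xi$, which is $\mathcal F_\zeta(\zeta)$ of \cite{rad1}.

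At $t=0$ no axis is singled out and $\psi$ is radial. The forward limit $f$ of $G$ then obeys the reduction formulas
\begin{equation}
f(x)=2\pi\int_{|x|}^\infty r\,\psi(r)\,dr,\qquad \psi(r)=-\frac{f'(r)}{2\pi r}.
\label{red}
\end{equation}
For the $C$-even part of $H^q+E^q$, the sum rule (\ref{ji}) becomes $J_q=\frac14\lim_{t\to0}\int\psi\,d^3u$.

Double distributions are a special case. Moving the center of the radial function in (\ref{red}) to $\alpha\ba$ turns $f(x)$ into $f(x-\xi\alpha)$. A smooth DD for $G$, even in $\beta$ and $\alpha$, therefore corresponds to
\begin{equation}
\psi(\bu)=-\frac1{2\pi}\int d\alpha\left[\frac1\beta\,\frac{\partial F(\beta,\alpha)}{\partial\beta}\right]_{\beta=|\bu-\alpha\ba|}.
\end{equation}

GPDs that have a DD are dense among the admissible ones. To see this, approximate $\psi$ by a smooth function supported in the open ball and truncate its Legendre series. Each term gives $G=P_l(\xi/\xi_0)\,h_l(x)$ with $h_l$ smooth and supported in $(-1,1)$. By (iii) the moments of $h_l$ below order $l$ vanish, so $h_l=\partial_x^lf_l$ with $f_l$ also supported in $(-1,1)$. For $m\le l$, the function $\xi^m\partial_x^lf_l$ has the DD $f_l^{(l-m)}(\beta)\,\delta^{(m)}(\alpha)$. The last section shows that this dense class is not everything.

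\section*{Compton amplitude and dispersion relations}

In this section $\psi$ is smooth and $\cH$ is a $C$-even quark GPD, so $s\in\{-1,0,1\}$. With charges omitted, the handbag amplitude is
\begin{equation}
T(\xi)=\int dx\,\frac{\cH(x,\xi)}{\xi/\vartheta-x-i0},\qquad \im T=\pi\cH(\xi/\vartheta,\xi).
\end{equation}
Put $\bb=\ba/\vartheta$ and $d=|\bb|=\xi_0/\vartheta$. Let $K_{-1}(y)=y^{-2}$, $K_0(y)=y^{-1}$ and $K_1(y)=-\ln y$. Integration by parts and (\ref{ball}) give
\[
T=\int d^3u\,\psi(\bu)\,K_s\big(\bn\cdot(\bb-\bu)-i0\big).
\]
In polar coordinates about $\bb$, with $\bu=\bb-r\bw$ and $\omega_3=\cos\theta$, this is
\begin{equation}
T=C_s+\int d^2\omega\,g(\theta)\,K_s(\bn\cdot\bw-i0),\qquad
g(\theta)=\int_0^\infty dr\,r^{s+1}\psi(\bb-r\bw).
\label{ray}
\end{equation}
Here $C_{-1}=C_0=0$ and $C_1=-\int\psi\ln r\,d^3u$. For $s=1$ we also have $\int g\,d^2\omega=\int\psi=0$. Apart from $C_1$, the amplitude sees only the integrals of $\psi$ along rays from the single point $\bb$.

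We first derive the dispersion relation. It is enough to take $s=0,1$, since class $-1$ is contained in class 1. Let $c=n_3=\xi/\xi_0$, and let $k_s(c,\theta)$ be the azimuthal average of the kernel in (\ref{ray}). For $\cos\theta>0$,
\[
k_0=\frac1{\sqrt{c^2-\sin^2\theta}},\qquad
k_1=-\ln\frac{c\cos\theta+\sqrt{c^2-\sin^2\theta}}2 ,
\]
evaluated at $c-i0$, with the root behaving as $c$ at infinity.

The functions $k_0$ and $k_1+\ln(1+c)$ are analytic outside $[-1,1]$. At infinity they tend to zero and to a real constant, respectively. Write $\mathsf Hf(c)=\pi^{-1}\,\mathrm{PV}\!\int_{-1}^1f(c')\,dc'/(c-c')$. Cauchy's formula gives, for $|c|<1$,
\[
\re k_s=\mathsf H\,\im k_s+\delta_{s1}\,[\mathrm{const}-\ln(1+c)],\qquad\cos\theta>0 .
\]
For $\cos\theta<0$ we use $k_s(c,\theta)=k_s(-c,\pi-\theta)$, which reverses the sign of the dispersion integral:
\[
\re k_s=-\mathsf H\,\im k_s+\delta_{s1}\,[\mathrm{const}-\ln(1-c)],\qquad\cos\theta<0 .
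\]
The kernels lie in $L^q(dc)$ for $1<q<2$, with norms integrable over $\bw$. So $\mathsf H$ commutes with the integration against $g$. The directions with $\cos\theta<0$ sweep the cap $u_3>d$, and we obtain
\begin{equation}
\re T(\xi)=\mathrm{PV}\!\int_{-\xi_0}^{\xi_0}\!d\xi'\,\frac{\cH(\xi'/\vartheta,\xi')}{\xi-\xi'}
+2\,\re T_{\rm cap}(\xi)
+\delta_{s1}\Big[C+m_{\rm cap}\ln\Big(1-\frac{\xi^2}{\xi_0^2}\Big)\Big].
\label{disp}
\end{equation}
Here $T_{\rm cap}$ is the integral (\ref{ray}) with $\psi$ restricted to the cap, $m_{\rm cap}$ is the integral of $\psi$ over the cap, and $C$ is a constant.

Equation (\ref{disp}) contains no unphysical quantity, because $\psi$ is given by (\ref{inv}). For $\vartheta\le\xi_0$ the cap is empty, and (\ref{disp}) is the usual relation \cite{at,di}. This is the first half of (B). For DVCS the cap is empty only in the massless limit $\xi_0=1$. The second half of (B) shows that the threshold is sharp.

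\medskip\noindent
\emph{Let $\vartheta>\xi_0$. Let $A$ and $B$ be any real smooth functions on $[-\xi_0,\xi_0]$, with parities $(-1)^{s+1}$ and $(-1)^s$. Then there is a smooth admissible GPD of class $s$ with $T=A+iB$. Its $\psi$ can be supported in any neighborhood of the segment $[-\bb,\bb]$.}
\medskip

Expand $g=\sum_lg_lP_l(\cos\theta)$. By the Funk--Hecke formula, $T=C_s+\sum_l\lambda_lg_lP_l(c)$ with $\lambda_l=2\pi\int_{-1}^1P_l(y)K_s(y-i0)\,dy$. The standard integral of $P_l$ against a power is
\[
\int_{-1}^1P_l(y)\,(y-i0)^\sigma dy=
\frac{\sqrt\pi\,e^{-i\pi(\sigma+l)/2}\,\Gamma\big(\frac{l-\sigma}2\big)}
{2^{\sigma+1}\,\Gamma(-\sigma)\,\Gamma\big(\frac{l+\sigma+3}2\big)} .
\]
Taking $\sigma=-2$, $\sigma=-1$ and the derivative at $\sigma=0$, we find
\begin{equation}
\lambda_l=2^{1-s}\pi^{3/2}\,i^{\,1-s-l}\,
\frac{\Gamma\big(\frac{l+1-s}2\big)}{\Gamma\big(\frac{l+2+s}2\big)} .
\end{equation}
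For $s=1$ only $l\ge1$ occurs, since $g_0=0$.

The $\lambda_l$ never vanish and behave as a power of $l$. They are real when $l+s$ is odd and imaginary when $l+s$ is even. The real and imaginary parts of $T$ therefore measure disjoint sets of multipoles of $g$. Any given $A+iB$ determines a real $g$ that is smooth on the sphere and, for $s=1$, the constant $C_1$.

It remains to realize these data by an even $\psi$. Given axial symmetry, evenness means invariance under the mirror reflection $u_3\to-u_3$. Put $p=s+1$. Since $d<1$, the segment $[-\bb,\bb]$ lies inside the ball. We remove $g$ in three steps, each time subtracting the ray integrals of a smooth mirror-symmetric function supported near the segment. All cutoffs $\chi_i$ below are smooth, nonnegative and compactly supported in the stated intervals.

\emph{Directions near $\theta=\pi$.} Take $\chi_1(r)\eta(\theta)g(\theta)$ plus its mirror image. Here $\chi_1$ is supported at small $r>0$ with $\int r^p\chi_1\,dr=1$. The cutoff $\eta$ equals 1 near $\pi$ and is supported in $\theta>\pi/2$. The mirror image lies in $u_3<-d$ and contributes only at $\theta<\pi/2$. The remaining $g$ thus vanishes near $\pi$.

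\emph{Directions near $\theta=0$.} Put $h=d-u_3$, and label rays by their slope $\by=\bu_\perp/h$. Take $\chi_2(h)\,Y(\bu_\perp/h)$ plus its mirror image, with $\chi_2$ supported in $(d,2d)$ and $\int h^p\chi_2\,dh=1$. The ray integrals equal $g$ if
\[
Y+LY=\tilde g\equiv g\cos^{p+1}\theta,\qquad
LY(\by)=\int dh\,h^p\chi_2(h)\,w^p\,Y(w\by),\qquad w=\frac{2d-h}h .
\]
On the support of $\chi_2$ we have $0<w\le w_1<1$. On a small disc about $\by=0$, the operator $L$ thus multiplies the supremum of each derivative of order $\ge1$ by at most $w_1$. It preserves vanishing at $\by=0$, and $L1$ is a positive constant. Hence
\[
Y=\frac{\tilde g(0)}{1+L1}+\sum_{j\ge0}(-L)^j\,[\tilde g-\tilde g(0)]
\]
converges with all derivatives and solves the equation on the disc. Multiply $Y$ by a radial cutoff that equals 1 on a smaller disc. The equation still holds there, because $L$ samples only smaller $|\by|$. This step changes $g$ only at $\theta<\pi/2$, so the remaining $g$ is supported in a compact subset of $(0,\pi)$.

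\emph{The other directions.} Let $\theta$ and $\theta'$ be the angles at $\bb$ and $-\bb$ of the triangle with third vertex $\bu$. The mirror reflection exchanges them. Along a ray,
\[
r=\frac{2d\sin\theta'}{\sin(\theta+\theta')},\qquad
r^pdr=\frac{(2d)^{p+1}\sin\theta\,\sin^p\theta'}{\sin^{p+2}(\theta+\theta')}\,d\theta' .
\]
So $\psi=(2d)^{-p-1}\sin^{p+2}(\theta+\theta')\,\Phi(\theta,\theta')$ has the ray integrals $\sin\theta\int\Phi\sin^p\theta'\,d\theta'$. Put $\phi=g/\sin\theta$ and $\kappa=\int\phi\sin^p\theta\,d\theta$. Choose $\chi_3$ supported in $(\epsilon,2\epsilon)$ with $\int\chi_3\sin^p\theta\,d\theta=1$. The symmetric function
\[
\Phi=\phi(\theta)\chi_3(\theta')+\chi_3(\theta)\phi(\theta')-\kappa\,\chi_3(\theta)\chi_3(\theta')
\]
then gives exactly $g$. For small $\epsilon$ its support is close to the segment and avoids the axis, so $\psi$ is smooth.

For $s=1$, the condition $\int\psi=0$ follows from $g_0=0$, and we must still adjust $C_1$. Take $\Phi=\chi_3'(\theta)\chi_3'(\theta')/(\sin^2\theta\sin^2\theta')$. Its ray integrals vanish, while two integrations by parts give
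\[
\int\psi\ln r\,d^3u=2\pi\iint d\theta\,d\theta'\,\frac{\chi_3(\theta)\chi_3(\theta')}{\sin^2(\theta+\theta')}>0 .
\]
Adding a multiple of it gives $C_1$ any value. This proves (B).

For DVCS, the GPD so constructed can be confined to $|x|\le|\xi|+\delta$ with $\delta$ arbitrarily small. Multiplying $\psi$ by a function of $t$ that vanishes near $t=0$ removes its forward limit. The shadow GPDs of \cite{shadow} have $T=0$. Here $\im T$ can vanish on the whole physical interval while $\re T$ is any smooth function of the allowed parity.

\section*{Double distributions and positivity}

Positivity relates different values of $t$, so for (C) we need a GPD defined at all physical points. Take a spectator of momentum $k$ and mass $m>0$, and put
\begin{equation}
H(x,\xi,t)=\int d\mu(k)\,\delta\Big(1-x-\frac{k\cdot z}{P\cdot z}\Big),\qquad
d\mu=\frac{d^3k}{k_0}\,\Gamma(p\cdot k)\,\Gamma(p'\cdot k).
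\label{ex}
\end{equation}
All other GPDs are set to zero. Spectator models of this type appear in \cite{pob2,hm}, where the vertex has a spectral representation and leads to a DD. We instead take a smooth $\Gamma(w)\ge0$ supported in $|w-w_0|\le\delta$, with $w_0=M^2/3$, $\delta<M^2/6$ and $\Gamma(w_0)>0$.

\medskip\noindent
\emph{The GPD (\ref{ex}) obeys support, polynomiality and positivity, and its DVCS amplitude is real, at all physical $(\xi,t)$. Given $t<0$, take $m<w_0/P_0$ and $\delta$ small enough. Then at this $t$ it has no compactly supported DD, and its DVCS amplitude obeys no dispersion relation.}
\medskip

In the Breit frame $x=1-k_0/P_0+\bk\cdot\bn/P_0$. The measure $d\mu$ is compactly supported, axially symmetric and even in $k_3$. So the $j$th moment of $H$ is an even polynomial in $\xi$ of degree at most $j$. This is the form required of both $H$ and $H+E$.

Let $r_{1,2}=(1-x)/(1\pm\xi)$ be the momentum fractions of the spectator in the initial and final nucleon. Let $\boldsymbol\kappa_{1,2}$ be its transverse momenta relative to them. In light-cone variables (\ref{ex}) becomes
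\begin{equation}
\sqrt{1-\xi^2}\,H=\int d^2k_\perp\,\Psi(r_1,\boldsymbol\kappa_1)\,\Psi(r_2,\boldsymbol\kappa_2),\qquad
\Psi(r,\boldsymbol\kappa)=\frac1{\sqrt r}\,\Gamma\Big(\frac{\boldsymbol\kappa^2+m^2+r^2M^2}{2r}\Big).
\end{equation}
Since $2(w_0+\delta)<M^2$, we have $0<r_{1,2}<1$ on the support. Thus $H$ is supported in $|\xi|<x<1$, and $\im T=0$.

The left side is the helicity-conserving amplitude. The right side is a two-body wave function overlap, in which the spectator carries the nucleon and quark helicities as labels. The positivity bounds \cite{pob1} express the existence of such an inner-product form, so they all hold.

Now fix $t$. As $\delta\to0$, the support of $d\mu$ shrinks to the ring $k_3=0$, $k_0=w_0/P_0$. Uniformly on this support,
\begin{equation}
x=x_0+\rho\sqrt{1-\xi^2/\xi_0^2}\,\cos\varphi+O(\delta),\qquad
x_0=1-\frac{w_0}{P_0^2},\qquad
\rho^2=\frac{w_0^2}{P_0^4}-\frac{m^2}{P_0^2}>0 ,
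\label{ring}
\end{equation}
where $\varphi$ is the azimuth of $\bk$ relative to $\bn$.

Suppose that $\partial_x^jH=\int F\,\delta(x-\beta-\xi\alpha)\,d\beta\,d\alpha$ at physical $\xi$, for some $j\ge0$ and some compactly supported distribution $F$. This covers the $D$-term and all the DD schemes of \cite{cmmr}, because $\xi\partial_x$ acts on a DD as $\partial_\alpha$.

Since $H\ge0$, the upper edge of its support in $x$ is, by (\ref{ring}),
\[
e(\xi)=x_0+\rho\sqrt{1-\xi^2/\xi_0^2}+O(\delta).
\]
For small $\delta$ there is a $c<e(0)$ such that $e(\xi)<c$ whenever $|\xi|\ge\xi_0/2$. Apply the support lemma with $v=\beta\pm\frac34\xi_0\alpha$ and $y=\alpha$. It gives $F=0$ on two half-planes whose union contains $\beta>c$. Then $H(x,0)$ is a polynomial for $x>c$, and it is zero because it vanishes for $x>1$. This contradicts $e(0)>c$, so there is no DD.

The same argument applies to $H(x)\pm H(-x)$. It follows that the DDs approximating these functions are unbounded in every Sobolev norm, since otherwise a weak limit would be a DD. Double distributions therefore obey no stability estimate like (\ref{iso}).

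The DVCS amplitude is $T(\xi)=U(\xi)+U(-\xi)$. After the azimuthal integration,
\begin{align*}
U(\xi)&=\int\frac{H\,dx}{\xi-x}=-\int\frac{d\mu}{\sqrt{Q_k(\xi)}},\\
Q_k(\xi)&=\Big(1-\frac{k_0}{P_0}+\frac{k_3\,\xi}{P_0\,\xi_0}-\xi\Big)^2-\frac{k_\perp^2}{P_0^2}\Big(1-\frac{\xi^2}{\xi_0^2}\Big).
\end{align*}
As $\delta\to0$, $Q_k$ tends to $(x_0-\xi)^2-\rho^2(1-\xi^2/\xi_0^2)$. The discriminant of this quadratic is $4\rho^2[1-(x_0^2-\rho^2)/\xi_0^2]$. It is negative, because
\[
x_0^2-\rho^2=1-\frac{2w_0-m^2}{P_0^2}>1-\frac{M^2}{P_0^2}=\xi_0^2 .
\]
For small $\delta$, the roots of all the $Q_k$ thus lie in two small conjugate discs off the real axis, in $\re\xi>0$.

Continue $T$ from $\xi=0$ along a loop in the lower half-plane that encircles the lower disc and stays in $\re\xi\ge0$. Then $U(\xi)$, which is nonzero, changes sign, while $U(-\xi)$ is unchanged. So $T$ has no single-valued continuation to the lower half-plane. A dispersion relation would provide one, whatever its subtractions and its spectral function at unphysical $\xi$. This proves (C).

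Support, polynomiality and positivity are preserved by sums with positive coefficients. An arbitrarily small multiple of (\ref{ex}) can therefore be added to any consistent DD model. The sum has no DD and violates the dispersion relation, although the imaginary part of its DVCS amplitude is unchanged at every physical point.

Result (A) does not use perturbation theory, whereas the statements about $T$ are at leading order and leading twist. The complete freedom in (B) is proved without positivity; with positivity we have shown only that the dispersion relation can fail. We do not claim that QCD violates (\ref{dd}) or the dispersion relation. Both require analyticity beyond support, polynomiality and positivity, which Feynman diagrams possess. A test of the DVCS dispersion relation is a test of that additional analyticity.

\end{document}
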